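\documentclass[]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title{Interactive Identification with Correlated Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals observe correlated memoryless sources and converse over a pair of noisy channels to decide whether they hold the same message. The number of messages they can handle is doubly exponential in the block-length, and the rate at which they can generate common randomness is a known lower bound on the exponent. This work proves the matching converse. When both channels have positive capacity, the identification capacity is the sum of these capacities and the rate-limited interactive secret key capacity of the source. Both strategies may depend on the messages, and the number of rounds is not limited. The same exponent bounds the nondeterministic communication complexity of every function that the terminals can compute with vanishing error.

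Our proof turns soft covering into a converse. A superposition codebook, sampled from the protocol itself, certifies the behavior of one terminal. At each layer the codebook is only large enough to sample a posterior distribution, and the noise in the source allows the rest to be inferred.
\end{abstract}

\begin{IEEEkeywords}
Common randomness, communication complexity, identification, imperfectly shared randomness, interaction, likelihood encoder, soft covering.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{s} a noisy correlation worth more than the common random bits that can be distilled from it? Can a conversation put it to better use? The identification problem of Ahlswede and Dueck \cite{ad1} makes these questions quantitative. Alice holds one of $N$ messages, Bob holds another, and Bob must decide whether the two are equal. In the version studied here, they also observe the two components of an i.i.d.\ source and may talk back and forth over noisy channels. How large can $N$ be?

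Common randomness gives a simple strategy \cite{ad2}. Each message is assigned a function with a small range, and Alice reports the value of her function at a commonly known random point. With $nR$ nats of common randomness this handles about $\exp(e^{nR})$ messages. The common randomness capacity is therefore a lower bound on the identification capacity, and it is well understood. Ahlswede and Csisz\'ar \cite{ac} determined it for correlated sources with rate-limited communication, and Venkatesan and Anantharam \cite{va} for a pair of noisy channels. The trade-off for many rounds of interaction appears in the work of Tyagi \cite{tyagi} and of Liu, Cuff, and Verd\'u \cite{lcv}. See \cite{stw} for a survey.

The open question is the converse. The two capacities agree for a memoryless channel alone \cite{ad1}, \cite{hv} and with noiseless feedback \cite{ad2}, but there are channel models in which either one exceeds the other \cite{gtit}, \cite{survey}. Published work on identification with a correlated source provides lower bounds and analytic properties \cite{bsp}, \cite{ezzine}, \cite{survey}. We know of no matching converse for the interactive problem. There is even some reason to doubt one: Canonne, Guruswami, Meka, and Sudan \cite{cgms} give protocols that exploit imperfectly shared randomness without first agreeing on it.

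The difficulty is that conventional soft covering charges for all of the mutual information between the terminals. Only part of that information can be converted into common randomness when communication is scarce. Interaction adds a second obstacle. Bob's behavior depends on his own message, so there is no fixed channel whose output distributions could be counted.

We prove that the two capacities are equal for every finite source and every pair of discrete memoryless channels of positive capacity. The main idea comes from Cuff's work on distributed channel synthesis \cite{cuff}, which builds on soft covering \cite{wyner}, \cite{hv}. There, a sub-codebook of rate just above the mutual information, with its codewords weighted by likelihood, acts as a sampler for a posterior distribution. The entire codebook, of rate at least Wyner's common information, is needed to reproduce the joint distribution. We keep only a slightly enlarged sub-codebook. After suitable conditioning the posterior is nearly a product distribution, and its noisy image can be learned from very few samples. Repeating this step over short blocks saves exactly the information that cannot become common randomness.

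The other ingredients have precedents too. Revealing a few random coordinates to weaken correlations is known as pinning \cite{montanari}, and Austin \cite{austin} uses it to decompose measures into near-products. Truncating noisy functions to low degree is standard \cite{odonnell}. Our comparison of two strategies on the set where one exceeds the other follows minimum distance estimation \cite{yatracos}. The single-letter step uses the embedding of \cite{kaspi} and \cite{br}.

The main result and an example are in \S\ref{sec:main}, and an extension is in \S\ref{sec:ext}. We collect the covering tools in \S\ref{sec:soft}. Achievability, which is standard, is in \S\ref{sec:ach}. The converse is in \S\ref{sec:conv}.

\section{Main Result}
\label{sec:main}

\subsection{Interactive Identification}

All alphabets are finite and logarithms are natural. Let $Z_i=(A_i,B_i)$, $i\in[n]$, be i.i.d.\ according to $P$ on $\cZ=\cA\times\cB$, where $|\cA|,|\cB|\ge2$. Alice observes $A^n$ and Bob observes $B^n$. At each time $k\in[n]$, Alice sends $X_k$ through a memoryless channel $W_1$ and Bob receives $Y_k$. Simultaneously, Bob sends $\bar X_k$ through an independent memoryless channel $W_2$ and Alice receives $\bar Y_k$. The channel capacities are $C_1$ and $C_2$.

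\subsection{Strategies and Induced Distribution}

Both terminals may randomize privately. Their {\em views} are $\ba=(a^n,x^n,\bar y^n)$ and $\bb=(b^n,\bar x^n,y^n)$. A strategy for Alice is a causal product of conditional distributions,
\begin{equation}
f(\ba)=\prod_{k=1}^n f_k(x_k|a^n,x^{k-1},\bar y^{k-1}).
\end{equation}
A strategy for Bob is a corresponding product $g(\bb)$, together with a probability $\chi(\bb)$ of accepting. The induced distribution of the views is
\begin{equation}
\label{eq:mu}
\mu(\ba,\bb)=f(\ba)M(\ba,\bb)g(\bb),
\end{equation}
where $M=P^n(a^n,b^n)W_1^n(y^n|x^n)W_2^n(\bar y^n|\bar x^n)$. Bob accepts with probability $\E_\mu\chi$.

\subsection{Tolerance}

\begin{definition}
An $(n,N,\lambda)$ {\em identification code} consists of strategies $f_m$ and $(g_m,\chi_m)$ for $m\in[N]$. When $f_m$ is run against $(g_{m'},\chi_{m'})$, Bob must accept with probability at least $1-\lambda$ if $m=m'$, and at most $\lambda$ otherwise.
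\end{definition}

\begin{definition}
A rate $R$ is {\em achievable} if there is a sequence of $(n,N_n,\lambda_n)$ codes with $\lambda_n\to0$ and $\liminf\frac1n\log\log N_n\ge R$. The {\em identification capacity} $C_{ID}$ is the supremum of the achievable rates.
\end{definition}

\subsection{Main Result}

Call $U=(U_1,\dots,U_k)$ {\em interactive} if $U_j-(A,U^{j-1})-B$ is a Markov chain for odd $j$ and $U_j-(B,U^{j-1})-A$ is one for even $j$. These are the transcripts of finite protocols run on one pair $(A,B)\sim P$. Define
\begin{equation}
K(R_1,R_2)\triangleq\sup\;\big[I(A;B)-I(A;B|U)\big],
\end{equation}
where the supremum is over interactive $U$, with any $k$, such that $I(U;A|B)\le R_1$ and $I(U;B|A)\le R_2$. This is the rate-limited secret key capacity \cite{lcv}. Time sharing shows that $K$ is concave, so it is continuous where $R_1,R_2>0$. Let
\begin{equation}
C^*\triangleq C_1+C_2+K(C_1,C_2).
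\end{equation}

\begin{theorem}
\label{thm:main}
If $C_1>0$ and $C_2>0$, then $C_{ID}=C^*$.
\end{theorem}

The converse follows from a statement about a single pair of strategies.

\begin{theorem}[Certificates]
\label{thm:cert}
Let $C_1,C_2>0$ and $R>C^*$. There is a constant $c>0$ such that, for all large $n$, there is a family $\mathcal F$ of sets of strategies for Alice with $\log\log|\mathcal F|\le nR$ and the following property. If $(g,\chi)$ accepts $f$ with probability at least $1-c$, then some $\Gamma\in\mathcal F$ contains $f$, and $(g,\chi)$ accepts every member of $\Gamma$ with probability at least $c$.
\end{theorem}

Apply Theorem~\ref{thm:cert} to each pair $f_m$, $(g_m,\chi_m)$ in a code with $\lambda<c$. The resulting set contains $f_m$ and no other $f_{m'}$. Hence $N\le|\mathcal F|$, and $C_{ID}\le C^*$.

\subsection{Example: Binary Symmetric Source}

Let $A$ and $B$ be uniform signs with correlation $\rho\in(0,1)$. Every interactive $U$ satisfies $I(A;B)-I(A;B|U)\le\rho^2I(U;A,B)$ \cite{lcv}, \cite{hlps}. For any source,
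\begin{multline}
\label{eq:ext}
I(U;A,B)=I(U;A|B)+I(U;B|A)\\+I(A;B)-I(A;B|U).
\end{multline}
Theorem~\ref{thm:main} therefore gives
\begin{equation}
\label{eq:bss}
C_{ID}\le\frac{C_1+C_2}{1-\rho^2}.
\end{equation}
The ratio of the two sides tends to one as $C_1,C_2\to0$. To see this, let $U$ be a very noisy copy of $A$, and time-share with the roles reversed.

With $\rho=1/2$ and $C_1=C_2=0.01$ bits, \eqref{eq:bss} is below $0.027$ bits. Charging for all of the mutual information would give $C_1+C_2+I(A;B)\approx0.209$ bits.

\section{Extension to Arbitrary Functions}
\label{sec:ext}

Equality is the function for which these resources do the most to replace nondeterministic communication.

\begin{corollary}
With $R$, $c$, and $n$ as in Theorem~\ref{thm:cert}, suppose that the terminals compute a partial Boolean function $\Phi(m,m')$ with worst-case error below $c$. Then $\Phi^{-1}(1)$ is covered by at most $\exp(e^{nR})$ rectangles that avoid $\Phi^{-1}(0)$.
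\end{corollary}

\begin{IEEEproof}
For each $\Gamma\in\mathcal F$, take the product of $\{m:f_m\in\Gamma\}$ with the set of $m'$ whose strategy accepts all of $\Gamma$ with probability at least $c$.
\end{IEEEproof}

Equality requires $N$ rectangles, so the exponent cannot be improved.

\section{Soft Covering Lemmas}
\label{sec:soft}

\subsection{Discussion}

The usual soft covering lemma says that a random codebook approximates an output distribution in total variation. Our codebooks are too small for that. We ask only that a codebook not overestimate any member of a fixed family of weighted sums. As noted in \cite{cuff}, the Chernoff bound makes such a requirement extremely reliable, so the family may be very large. The second lemma below supplies a family that is large enough.

We write $\langle\phi,h\rangle=\sum_a\phi(a)h(a)$ and $\phi\wedge\alpha=\min\{\phi,\alpha\}$. A matrix $M$ acts on either side: $M\gamma(a)=\sum_bM(a,b)\gamma(b)$ and $\phi M(b)=\sum_a\phi(a)M(a,b)$.

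\subsection{Statements}

A {\em test} is a triple $(\alpha,h,\Lambda)$, where $\alpha$ and $h$ are non-negative functions, $\alpha=\infty$ is allowed, and $\Lambda>0$. Given a family $\mathcal T$ of tests and $\xi>0$, a list of codewords $a_1,\dots,a_L$ with weights $w_1,\dots,w_L$ is {\em sound for} $\phi\ge0$ if every test satisfies
\begin{multline}
\label{eq:sound}
\frac1L\sum_{l=1}^L\min\big\{w_l\,(\phi\wedge\alpha)(a_l)\,h(a_l),\;\Lambda\big\}\\
\le2\langle\phi\wedge\alpha,h\rangle+\xi\Lambda.
\end{multline}

\begin{lemma}[One-sided soft covering]
\label{lem:soft}
Draw the $a_l$ independently from $\nu$, and let $w_l=w(a_l)\le1/\nu(a_l)$. For any fixed $\phi$, the list fails to be sound with probability at most $|\mathcal T|e^{-L\xi}$.
\end{lemma}

\begin{IEEEproof}
For one test, the summands $\zeta_l$ lie in $[0,\Lambda]$ and have mean at most $\langle\phi\wedge\alpha,h\rangle$. Since $e^x\le1+2x$ on $[0,1]$, we have $\E\exp(\sum_l\zeta_l/\Lambda)\le\exp(2L\langle\phi\wedge\alpha,h\rangle/\Lambda)$. Apply Markov's inequality and the union bound.
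\end{IEEEproof}

A {\em tilt} of $P$ is a distribution $\alpha(a)P(a,b)\beta(b)$ with $\alpha,\beta\ge0$. A {\em $\tau$-reference} on a rectangle $Q=Q^A\times Q^B$ is a tilt whose factors vanish off $Q^A$ and $Q^B$, and whose pairs of mass at least $\tau/2$ form a connected bipartite graph on $Q^A\sqcup Q^B$. For $\tau,\epsilon\in(0,1/2)$ put
\begin{equation}
\label{eq:ell}
\theta=\frac{\tau}{|\cA|+|\cB|},\qquad \ell=\frac1\theta\log\frac{|\cA|}{\epsilon}\ge1.
\end{equation}

\begin{lemma}[Few tests suffice]
\label{lem:net}
Let $\pi=\alpha_0P^J\beta_0$ be a product of $\tau$-references over a finite index set $J$, and let $\eta\in(0,1)$. There is a set $\mathcal H$ of non-negative functions with
\begin{equation}
\log|\mathcal H|\le e^{\epsilon|J|}(2/\eta)^{\ell}\log(5/\eta)
\end{equation}
such that, whenever $0\le\gamma\le\beta_0$, some $h\in\mathcal H$ satisfies $\langle\alpha_0,|h-P^J\gamma|\rangle\le\eta$.
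\end{lemma}

\begin{IEEEproof}
First we bound the maximal correlation of one reference. Let $s(A)$ and $s'(B)$ have mean zero and unit variance. Two values of $s$ differ by at least $2$, and they are joined by a path of fewer than $|\cA|+|\cB|$ edges of mass at least $\tau/2$. Cauchy--Schwarz along the path gives $\E(s-s')^2\ge2\theta$, so $\E ss'\le1-\theta$.

It follows that conditional expectation from $L^2(\pi_B)$ to $L^2(\pi_A)$ contracts each order-$k$ component of the Hoeffding decomposition by $(1-\theta)^k$ \cite[Ch.~8]{odonnell}. On the support of $\alpha_0$,
\[
P^J\gamma=(P^J\beta_0)\,\E_\pi[\gamma/\beta_0\,|\,A_J],\qquad \pi_A=\alpha_0\,P^J\beta_0 .
\]
Truncating this conditional expectation at order $d=\lfloor\theta^{-1}\log(2/\eta)\rfloor$ costs at most $\eta/2$ in $L^2(\pi_A)$. The truncation lies in the unit ball of a space of dimension
\[
D\le\sum_{k\le d}\binom{|J|}{k}|\cA|^k\le\Big(\frac{|\cA|}{\epsilon}\Big)^d(1+\epsilon)^{|J|}\le\Big(\frac2\eta\Big)^{\ell}e^{\epsilon|J|}.
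\]
That ball has an $\eta/2$-net of size $(5/\eta)^D$. Take the positive parts of its members and multiply them by $P^J\beta_0$.
\end{IEEEproof}

\section{Achievability}
\label{sec:ach}

We generate common randomness and then use it as in \cite{ad2}. Fix a small $\epsilon>0$, and take an interactive $U$ with $k$ rounds such that $I(U;A|B)\le C_1-3\epsilon$ and $I(U;B|A)\le C_2-3\epsilon$.

We use interactive Wyner--Ziv coding \cite{kaspi}, \cite[Sec.~20.3]{egk}. For source blocks of length $n'$, it gives a $k$-round scheme with total rates $I(U;A|B)+\epsilon$ from Alice and $I(U;B|A)+\epsilon$ from Bob. With probability tending to one, both terminals obtain the same sequence $U^{n'}$, jointly typical with the source. Any fixed sequence is jointly typical with the source with probability at most $e^{-n'(I(U;A,B)-\epsilon)}$.

Divide time into $k'+k+1$ frames of length $n'$. Run this scheme on $k'$ source blocks, starting one run in each of the first $k'$ frames and advancing each run by one round per frame. In any frame, each round is being played by at most one run. The channels can thus also carry fresh random bits at rates $C_1-I(U;A|B)-2\epsilon$ and $C_2-I(U;B|A)-2\epsilon$. Protect each frame with a channel code.

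Let $\Omega$ consist of the $k'$ sequences and the fresh bits. Outside an event of vanishing probability, both terminals know $\Omega$, and by \eqref{eq:ext} each value has probability at most $e^{-nR}$, where
\[
R=\tfrac{k'}{k'+k+1}\big(C_1+C_2+I(A;B)-I(A;B|U)-5\epsilon\big).
\]
By continuity of $K$, this can be made arbitrarily close to $C^*$.

Draw independent uniformly random functions $T_m$ from the range of $\Omega$ to $[n]$. By Hoeffding's inequality, two of them agree on mass more than $2/n$ with probability at most $\exp(-2e^{nR}/n^2)$. Hence there are $\lfloor\exp(e^{nR}/n^2)\rfloor$ functions with no such pair. Alice sends $T_m(\Omega)$ in the last frame, and Bob accepts if it equals $T_{m'}(\Omega)$. \hfill$\blacksquare$

Bob uses $m'$ only in his final decision. The capacity is therefore the same if his transmissions are forbidden to depend on it.

\section{Converse}
\label{sec:conv}

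\subsection{Synopsis}

We prove Theorem~\ref{thm:cert}. Fix $f$ and $(g,\chi)$. All probabilities and information quantities refer to $\mu$ in \eqref{eq:mu}. We cut the views into blocks and sample Alice's view, block by block, into a tree. We show that the tree can have about $e^{nC^*}$ leaves. We then show that any strategy $f'$ that agrees with $f$ on the leaves, and for which the tree is sound, is accepted with constant probability.

Fix $\epsilon\in(0,1/2)$. The constants $\tau,\ell,\delta,r,c$ below depend only on $\epsilon$, the source, and the channels. The same is true of constants in $O(\cdot)$.

Round every conditional probability in $f$ and $g$ to a multiple of $n^{-2}$ by a fixed rule. This changes acceptance probabilities by $O(1/n)$. At the price of halving $c$, it is enough to treat rounded strategies. Every positive value of $f$, $g$, or $\mu$ is then at least $e^{-O(n\log n)}$.

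\subsection{Blocks}

Choose a set $S\subset[n]$ and a partition $J_1,\dots,J_r$ of its complement. Append $Z_S$ to both views; the strategies ignore the extra information. Cut the views into blocks $t=0,\dots,r+1$:
\begin{center}
\begin{tabular}{lll}
Block & $\bA_t$ & $\bB_t$\\ \hline
$t=0$ & $(\bar Y^n,Z_S)$ & $(\bar X^n,Z_S)$\\
$1\le t\le r$ & $A_{J_t}$ & $B_{J_t}$\\
$t=r+1$ & $X^n$ & $Y^n$
\end{tabular}
\end{center}
The first and last are {\em link blocks}, and the others are {\em source blocks}. The matrix factors as $M=\prod_tM_t(\ba_t,\bb_t)$, with $M_t=P^{J_t}$ on source blocks.

Define functions $F_t$ and $G_t$ of $(\ba_{<t},\bb_{\ge t})$, starting from $F_{r+2}=f$ and $G_0=g$. With $p=\ba_{<t}$ and $q=\bb_{>t}$, let
\begin{align}
F_t(p,b,q)&=\textstyle\sum_aF_{t+1}(p,a,q)M_t(a,b),\\
G_{t+1}(p,a,q)&=\textstyle\sum_bM_t(a,b)G_t(p,b,q).
\end{align}
Then $F_tG_t$ is the distribution of $(\bA_{<t},\bB_{\ge t})$, and
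\begin{equation}
\label{eq:block}
\mu(p,a,b,q)=F_{t+1}(p,a,q)\,M_t(a,b)\,G_t(p,b,q).
\end{equation}
Let $V_t=(\bA_{<t},\bB_{>t})$. For a source block, $V_t$ includes $Z_S$ and the channel outputs $\Pi=(Y^n,\bar Y^n)$. By \eqref{eq:block}, the law of $Z_i$ given $(Z_{J_t\setminus i},V_t)$ is a tilt of $P$ for each $i\in J_t$.

\begin{lemma}[Pinning]
\label{lem:pin}
For every $\delta_0>0$ there is an $r$, depending only on $\delta_0$, $\epsilon$, and $|\cZ|$, for which one can choose $S$ and the partition so that $|S|\le\epsilon n$ and
\begin{multline}
\label{eq:pin}
\sum_{t=1}^r\sum_{i\in J_t}\big[I(Z_i;Z_{J_t\setminus i}|A_i,V_t)\\
+I(Z_i;Z_{J_t\setminus i}|B_i,V_t)\big]\le\delta_0n.
\end{multline}
\end{lemma}

\subsection{Cells}

Dependence between coordinates may survive Lemma~\ref{lem:pin} in the part of $Z_i$ that both terminals can see. The next lemma isolates this part. Both lemmas are proved in the appendix.

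\begin{lemma}[Cells]
\label{lem:cell}
There are $\tau,\delta>0$ and a finite set $\mathcal R$ of $\tau$-references, including all point masses in the support of $P$, with the following property. Let $Z=(A,B)$ and $O$ be random variables such that the law of $Z$ given $O$ is always a tilt of $P$, and $I(Z;O|A)+I(Z;O|B)\le\delta$. Then $\cZ$ can be partitioned into cells, which are rectangles with pairwise disjoint sides (components) and singletons, so that the cell $Q$ containing $Z$ satisfies
\begin{align}
H(Q|A)+H(Q|B)&\le\epsilon, \label{eq:cell1}\\
\E\,D(P_{Z|O,Q}\,\|\,\pi_Q)&\le\epsilon/\ell. \label{eq:cell2}
\end{align}
Here $\pi_Q\in\mathcal R$ is a reference on $Q$, and $\ell$ is given by \eqref{eq:ell}.
\end{lemma}

Use Lemma~\ref{lem:pin} with $\delta_0=\epsilon\delta/\log|\cZ|$. For each source block $t$, each $i\in J_t$, and each value of $V_t$, apply Lemma~\ref{lem:cell} with $O=Z_{J_t\setminus i}$. If its hypothesis fails, use singleton cells. Then \eqref{eq:cell2} holds trivially, and the left side of \eqref{eq:cell1} is at most $\log|\cZ|$. Call the resulting cell $Q_i$ and its reference $\pi_i$. Markov's inequality and \eqref{eq:pin} give
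\begin{equation}
\label{eq:common}
\sum_{t=1}^r\sum_{i\in J_t}\big[H(Q_i|A_i,V_t)+H(Q_i|B_i,V_t)\big]\le2\epsilon n.
\end{equation}
Also, \eqref{eq:cell2} implies
\begin{equation}
\label{eq:indep}
I(Z_i;Z_{J_t\setminus i}|Q_i,V_t)\le\epsilon/\ell .
\end{equation}

For a source block, let $\mathbf Q_t=\prod_{i\in J_t}Q_i$. Given $V_t$, these rectangles partition the pairs $(\ba_t,\bb_t)$. For a link block, let $\mathbf Q_t=\bB_t$. Define
\begin{equation}
\mathsf I_t=\log\frac{\mu(\bA_t|V_t,\mathbf Q_t)}{\mu(\bA_t|\bA_{<t})},\quad
\mathsf D_t=\log\frac{\mu(Z_{J_t}|V_t,\mathbf Q_t)}{\prod_{i\in J_t}\pi_i(Z_i)},
\end{equation}
with $\mathsf D_t=0$ on link blocks. The first quantity determines the size of a codebook that samples the posterior. The second determines how many samples we need.

\subsection{Rate of the Codebook}

\begin{lemma}
\label{lem:rate}
We have $\sum_t\E[\mathsf I_t+\ell\,\mathsf D_t]\le n\bar R$, where
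\[
\bar R=C_1+C_2+K(C_1+2\epsilon,C_2+2\epsilon)+(5+\log|\cZ|)\epsilon .
\]
\end{lemma}

\begin{IEEEproof}
The chain rule gives
\[
H(Z_{J_t}|V_t,\mathbf Q_t)\ge\textstyle\sum_{i\in J_t}H(Z_i|Z_{J_t\setminus i},V_t,Q_i).
\]
Hence \eqref{eq:cell2} yields $\ell\sum_t\E\mathsf D_t\le\epsilon n$.

On a link block, $\E\mathsf I_t=I(\bA_t;\bB_{\ge t}|\bA_{<t})$. On a source block,
\begin{align*}
\E\mathsf I_t&\le I(\bA_t;\bB_{>t}|\bA_{<t})+H(\mathbf Q_t|V_t)\\
&\le I(\bA_t;\bB_{\ge t}|\bA_{<t})-I(\bA_t;\bB_t|\mathbf Q_t,V_t)\\
&\qquad+H(\mathbf Q_t|\bA_t,V_t)+H(\mathbf Q_t|\bB_t,V_t).
\end{align*}
The second step uses $I(A;B)-I(A;B|Q)\ge H(Q)-H(Q|A)-H(Q|B)$. Summing and applying \eqref{eq:common},
\begin{equation}
\label{eq:sumI}
\sum_t\E\mathsf I_t\le I(\bA;\bB)-\sum_{t=1}^rI(\bA_t;\bB_t|\mathbf Q_t,V_t)+2\epsilon n.
\end{equation}

Choosing the channel inputs does not increase the mutual information between the views, and one use of the two channels adds at most $C_1+C_2$. Thus
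\begin{equation}
\label{eq:views}
I(\bA;\bB)\le(n-|S|)I(A;B)+\epsilon n\log|\cZ|+n(C_1+C_2).
\end{equation}

Order the indices outside $S$ by block and then numerically, and denote this order by $\prec$. Let
\[
U_i^-=(\Pi,Z_S,A_{\prec i},B_{\succ i}),\qquad U_i=(U_i^-,Q_i).
\]
Note that $U_i^-$ includes $V_t$ for $i\in J_t$. Then
\begin{align}
I(\bA_t;\bB_t|\mathbf Q_t,V_t)&\ge\textstyle\sum_{i\in J_t}I(A_i;B_i|U_i^-,\mathbf Q_t)\nonumber\\
&\ge\textstyle\sum_{i\in J_t}\big[I(A_i;B_i|U_i)-2\epsilon\big].\label{eq:hyb}
\end{align}
The first step is the chain rule. For the second, further conditioning on a function of $(Z_{J_t\setminus i},V_t)$ changes $I(A_i;B_i|Q_i,V_t)$ by at most $\epsilon/\ell\le\epsilon$, according to \eqref{eq:indep}.

Next we check that $U_i$ is equivalent to the transcript of a protocol on $(A_i,B_i)$. The terminals publicly sample $(Z_S,A_{\prec i},B_{\succ i})$. Alice privately samples $A_{\succ i}$, and Bob privately samples $B_{\prec i}$, from the conditional source distributions. They run $f$ and $g$, with each sender simulating its own channel and announcing the output. Finally, each names the component whose side contains its symbol, if there is one. Unless they name the same component, they reveal their symbols. Given $U_i^-$, this last exchange is equivalent to $Q_i$.

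To bound the information cost, note that
\begin{align*}
\textstyle\sum_iI(U_i^-;A_i|B_i)&=\textstyle\sum_iI(\Pi;A_i|Z_S,A_{\prec i},B_{\succeq i})\\
&\le\textstyle\sum_iI(\Pi;A_i|Z_S,A_{\prec i},B^n)\\
&=I(\Pi;A^n|Z_S,B^n)\;\le\;nC_1 .
\end{align*}
The first inequality holds because the source is i.i.d. For the last, condition on $(Z_S,B^n)$ and the outputs before time $k$. The product form of the induced distribution makes $\bar Y_k$ independent of $A^n$, and $Y_k$ then contributes at most $I(X_k;Y_k)\le C_1$. With \eqref{eq:common} we obtain $\sum_iI(U_i;A_i|B_i)\le n(C_1+2\epsilon)$. By symmetry, $\sum_iI(U_i;B_i|A_i)\le n(C_2+2\epsilon)$.

Time-share over $i\in[n]$, using the empty protocol for $i\in S$. This shows
\[
\sum_{i\notin S}\big[I(A;B)-I(A_i;B_i|U_i)\big]\le nK(C_1+2\epsilon,C_2+2\epsilon).
\]
Combine this with \eqref{eq:sumI}--\eqref{eq:hyb}.
\end{IEEEproof}

The negative part of a log-likelihood ratio has mean at most one. So $\Psi=\sum_t(\mathsf I_t^++\ell\,\mathsf D_t^+)$ has mean at most $n\bar R+O(1)$. By Markov's inequality, $\Psi\le n(\bar R+\epsilon)$ with probability bounded away from zero. On this event, round each of the $2r+2$ terms that can be nonzero up to a multiple of $\epsilon n/(2r+2)$. There are only a bounded number of outcomes. Choosing the most likely one gives thresholds $\iota_t,\Delta_t\ge0$ with
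\begin{equation}
\label{eq:thr}
\textstyle\sum_t(\iota_t+\ell\Delta_t)\le n(\bar R+2\epsilon),
\end{equation}
such that the event
\[
\mathcal G=\{\mathsf I_t\le\iota_t\text{ and }\mathsf D_t\le\Delta_t\text{ for all }t\}
\]
has probability at least a constant $c_1>0$. Given $V_t=(p,q)$, call a pair $(a,b)$ in block $t$ {\em good} if it has positive probability and meets the two conditions for that $t$.

\subsection{Construction}

Let $\mathcal D=\{2^j:j\in\mathbb Z,\ |j|\le n^2\}$. For large $n$, this range contains every scale needed below, since all of them are $e^{\pm O(n\log n)}$.

{\em Tests:} For a link block, let $\mathcal T_t$ consist of $(\infty,M_t(\cdot,b),\Lambda)$ for all $b$ and all $\Lambda\in\mathcal D$. For a source block, consider every product $\alpha_0M_t\beta_0$ of references from $\mathcal R$, with a fixed factorization of each reference. Take its set $\mathcal H$ from Lemma~\ref{lem:net} with $\eta=n^{-3}e^{-\Delta_t}$. Include in $\mathcal T_t$ the tests
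\[
\big(x\alpha_0,\;y(h\wedge h'),\;\Lambda\big)\quad\text{and}\quad\big(x\alpha_0,\;y(h-h')^+,\;\Lambda\big)
\]
for all $h,h'\in\mathcal H$ and $x,y,\Lambda\in\mathcal D$. The tests depend only on the blocks and the thresholds.

Soundness in block $t$ will refer to $\mathcal T_t$ and $\xi_t=n^{-3}e^{-\iota_t}$. Put $L_t=\lceil(\log|\mathcal T_t|+n^2)/\xi_t\rceil$. Lemma~\ref{lem:net} and \eqref{eq:thr} give
\begin{equation}
\label{eq:size}
\textstyle\sum_t\log L_t\le n(\bar R+3\epsilon)+O(\log n).
\end{equation}

{\em Codebook:} Build a random tree of depth $r+2$. A node at depth $t$ carries a label $p=\ba_{<t}$. It has $L_t$ children, labeled $(p,a_l)$, where the $a_l$ are drawn independently from $\mu(\cdot|p)$. The edge to $(p,a)$ has weight $w(a)$, the largest power of two not exceeding $1/\mu(a|p)$. Each leaf $\ba$ records the value $f(\ba)$.

{\em Certificate:} A certificate lists the blocks, thresholds, labels, weights, and recorded values. A strategy $f'$, with associated functions $F'_t$, {\em matches} the certificate if
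\begin{enumerate}
\item $f'$ takes the recorded values at the leaves, and
\item at every internal node, with label $p$ and depth $t$, the children are sound for $F'_{t+1}(p,\cdot,q)$ for every $q$.
\end{enumerate}
This definition refers only to $f'$ and the certificate.

Let $\mathcal F$ contain, for each possible certificate, the set of strategies that match it. Each node takes $O(n\log n)$ nats to describe, so \eqref{eq:size} gives $\log\log|\mathcal F|\le n(\bar R+4\epsilon)$ for large $n$. This is at most $nR$ when $\epsilon$ is small, by continuity of $K$.

By Lemma~\ref{lem:soft} and a union bound over the $e^{O(n)}$ nodes and values of $q$, the strategy $f$ matches its own random certificate with probability $1-o(1)$.

\subsection{Analysis}

\subsubsection{Trimming Bob's functions}
We define functions $\tG_t\le G_t$ that do not depend on the codebook, beginning with $\tG_0=g\chi$. Fix $t$ and $(p,q)$, and abbreviate
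\[
\phi=F_{t+1}(p,\cdot,q),\quad G=G_t(p,\cdot,q),\quad\gamma=\tG_t(p,\cdot,q).
\]
For a link block, set
\begin{equation}
\label{eq:trim}
\tG_{t+1}(p,a,q)=\sum_{b:(a,b)\text{ good}}M_t(a,b)\gamma(b).
\end{equation}

For a source block we trim slightly more. Consider a cell $Q=Q^A\times Q^B$ of mass $\mu_Q=\mu(p,q,Q)>0$, with reference $\alpha_0M_t\beta_0$. Divide it into {\em pieces} $\Theta=Q^A\times B_y$, for $y\in\mathcal D$, where
\[
B_y=\{b\in Q^B:\;y/2<G(b)/\beta_0(b)\le y\}.
\]
Discard empty pieces. The remaining pieces are disjoint, they contain all good pairs, and there are $O(n^2)$ of them per cell.

For each piece, let $x$ and $\Lambda$ be the least powers of two with $x\ge2e^{\Delta_t}\mu_Q/y$ and $\Lambda\ge e^{\iota_t}\mu_Q$. Put $\alpha=x\alpha_0$ and $\gamma_\Theta=\gamma\mathbf 1_{B_y}\le y\beta_0$. Since $xy\le4e^{\Delta_t}\mu_Q$, Lemma~\ref{lem:net} provides $h\in y\mathcal H$ with
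\begin{equation}
\label{eq:approx}
\langle\alpha,|h-M_t\gamma_\Theta|\rangle\le4n^{-3}\mu_Q .
\end{equation}
Define
\[
k_\Theta(a)=\min\Big\{h(a),\sum_{b:(a,b)\in\Theta\text{ good}}M_t(a,b)\gamma(b)\Big\},
\]
and set $\tG_{t+1}(p,a,q)=\sum_\Theta k_\Theta(a)$.

Suppose $k_\Theta(a)>0$, so that some $(a,b)\in\Theta$ is good. By \eqref{eq:block}, the condition $\mathsf D_t\le\Delta_t$ says that $\phi(a)G(b)\le e^{\Delta_t}\mu_Q\alpha_0(a)\beta_0(b)$. The condition $\mathsf I_t\le\iota_t$ says that $\mu(p,a,q,Q)\le e^{\iota_t}\mu_Q\,\mu(a|p)$, and the left side is at least $\phi(a)k_\Theta(a)$. Therefore
\begin{equation}
\label{eq:caps}
\phi(a)\le\alpha(a),\qquad w(a)\phi(a)k_\Theta(a)\le\Lambda .
\end{equation}

Let $G_t^\circ\ge\tG_t$ be obtained by using \eqref{eq:trim} in every block. Then $\sum_\ba fG^\circ_{r+2}=\E[\chi\mathbf 1_{\mathcal G}]$. By \eqref{eq:approx} and $\phi\le\alpha$ on good pairs, taking the minimum with $h$ loses mass at most $O(1/n)\mu(p,q)$ at each $(p,q)$. So $\sum F_t(G_t^\circ-\tG_t)$ grows by $O(1/n)$ per block. If Bob accepts $f$ with probability at least $1-c_1/2$, then for large $n$
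\begin{equation}
\label{eq:mass}
\textstyle\sum_\ba f(\ba)\tG_{r+2}(\ba)\ge c_1/3 .
\end{equation}

\subsubsection{Choosing the codebook}
For a node at depth $t$, let $\omega$ be the product of the weights on its path, divided by $\prod_{s<t}L_s$. Its label $p$ satisfies
\begin{equation}
\label{eq:omega}
2^{-t}\le\omega\,\mu(p)\textstyle\prod_{s<t}L_s\le1 .
\end{equation}
Each leaf label is distributed as $\bA$, and $f\tG_{r+2}\le\mu$. Hence
\[
\Sigma_{r+2}\triangleq\textstyle\sum_{\text{leaves}}\omega\,f\,\tG_{r+2}
\]
lies in $[0,1]$, and by \eqref{eq:mass} its mean is at least $2c_2\triangleq2^{-r-2}c_1/3$. It is thus at least $c_2$ with probability at least $c_2$. For large $n$ we may fix a codebook for which $\Sigma_{r+2}\ge c_2$ and $f$ matches the certificate.

\subsubsection{Comparing two strategies}
Let $f'$ also match this certificate, and define
\[
\Sigma_t=\sum_{\text{nodes at depth }t}\omega\sum_{\bb_{\ge t}}(F_t\wedge F'_t)\,\tG_t .
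\]
This agrees with the earlier definition for $t=r+2$, because $f'=f$ on the leaves. At the root, $\Sigma_0\le\sum_\bb F'_0\,g\chi$, which is the probability that Bob accepts $f'$.

Fix a node and a value of $q$. Write $\phi'=F'_{t+1}(p,\cdot,q)$, and let $\widehat\E\psi=L_t^{-1}\sum_lw(a_l)\psi(a_l)$ denote the weighted average over the children. We claim that
\begin{multline}
\label{eq:step}
\widehat\E\big[(\phi\wedge\phi')\,\tG_{t+1}(p,\cdot,q)\big]\\
\le2\big\langle\phi M_t\wedge\phi'M_t,\;\gamma\big\rangle+O(1/n)\,\mu(p,q).
\end{multline}

{\em Link blocks:} Fix $b$ with $\phi M_t(b)>0$, and let $\Lambda$ be the least power of two with $\Lambda\ge e^{\iota_t}\phi M_t(b)$. For a good pair, $w(a)\phi(a)M_t(a,b)\le\Lambda$. Apply \eqref{eq:sound} with the test $(\infty,M_t(\cdot,b),\Lambda)$, once to $\phi$ and once to $\phi'$. The better of the two bounds is
\begin{multline*}
\widehat\E\big[(\phi\wedge\phi')M_t(\cdot,b)\mathbf 1_{\text{good}}\big]\\
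\le2(\phi M_t\wedge\phi'M_t)(b)+2n^{-3}\phi M_t(b).
\end{multline*}
Multiply by $\gamma(b)\le G(b)$ and sum over $b$.

{\em Source blocks:} Let $E=\{b:\phi'M_t(b)<\phi M_t(b)\}$. For a piece $\Theta$, split $\gamma_\Theta$ into $\gamma_1=\gamma_\Theta\mathbf 1_E$ and $\gamma_2=\gamma_\Theta-\gamma_1$. Choose $h'\in y\mathcal H$ that approximates $M_t\gamma_1$ as in \eqref{eq:approx}. Put $h_1=h\wedge h'$ and $h_2=(h-h')^+$. Then $h_1+h_2=h$, and
\begin{equation}
\label{eq:split}
\langle\alpha,(h_j-M_t\gamma_j)^+\rangle\le8n^{-3}\mu_Q,\qquad j=1,2.
\end{equation}
By \eqref{eq:caps} and $k_\Theta\le h$, at every codeword
\begin{multline*}
w\,(\phi\wedge\phi')\,k_\Theta\le\min\{w\,(\phi'\wedge\alpha)h_1,\Lambda\}\\
+\min\{w\,(\phi\wedge\alpha)h_2,\Lambda\}.
\end{multline*}
Both $(\alpha,h_1,\Lambda)$ and $(\alpha,h_2,\Lambda)$ are tests. Use soundness for $\phi'$ on the first term and soundness for $\phi$ on the second. With \eqref{eq:split} and $\xi_t\Lambda\le2n^{-3}\mu_Q$, this gives
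\begin{multline*}
\widehat\E[(\phi\wedge\phi')k_\Theta]\le2\langle\phi'\wedge\alpha,M_t\gamma_1\rangle\\
+2\langle\phi\wedge\alpha,M_t\gamma_2\rangle+O(n^{-3})\mu_Q .
\end{multline*}
Since $\alpha$ vanishes off $Q^A$, the two inner products involve only pairs in $\Theta$. The pieces are disjoint. Summing over them bounds the main terms by
\[
2\langle\phi'M_t,\gamma\mathbf 1_E\rangle+2\langle\phi M_t,\gamma\mathbf 1_{E^c}\rangle
=2\langle\phi M_t\wedge\phi'M_t,\gamma\rangle,
\]
and the errors by $O(1/n)\mu(p,q)$. This proves \eqref{eq:step}.

Now multiply \eqref{eq:step} by $\omega$, and sum over $q$ and over the nodes at depth $t$. By \eqref{eq:omega}, $\sum\omega\mu(p)\le1$, so
\[
\Sigma_{t+1}\le2\Sigma_t+O(1/n).
\]
It follows that $\Sigma_0\ge2^{-r-2}c_2-O(1/n)$. Bob therefore accepts every strategy that matches the certificate with probability at least $c=2^{-r-3}c_2$. Since $c\le c_1/2$, this completes the proof of Theorem~\ref{thm:cert}, and with it Theorem~\ref{thm:main}. \hfill$\blacksquare$

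\section{Summary}

For two terminals with correlated sources and a pair of noisy channels, interactive identification can do no better than generating common randomness and comparing tags. The converse rests on a codebook that samples one posterior distribution per block. Its rate is the mutual information between the two views, less the part that remains within individual source symbols once a transcript is known.

Two limits of the result should be noted. The constant $c$ depends on the gap between $R$ and $C^*$, so we have not proved a strong converse. Also, Lemma~\ref{lem:rate} uses the independence of the two channels, and a general two-way channel is not covered.

\appendix

\subsection{Proof of Lemma~\ref{lem:pin}}

Give the indices independent uniform labels $T_j\in[r]$. Let $s=\lceil\epsilon n\rceil$, draw $i_1,\dots,i_s$ independently and uniformly from $[n]$, and draw $l$ uniformly from $[s]$. Set $S=\{i_1,\dots,i_{l-1}\}$, $i=i_l$, and $J_t=\{j:T_j=t\}\setminus S$. Then $|S|\le\epsilon n$.

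For fixed $t$, let $O_t$ consist of $\Pi$, the $A_j$ with $T_j<t$, and the $B_j$ with $T_j>t$. The chain rule over $l$ gives
\begin{equation}
\label{eq:chain}
\E\,I(Z_i;Z_{\{j:T_j=t\}}|O_t,Z_S)\le\frac{n\log|\cZ|}{rs}\le\frac{\log|\cZ|}{r\epsilon},
\end{equation}
where the expectation is over the random choices above.

Fix all choices except the label $T_i$. When $T_i<t$, the information in \eqref{eq:chain} equals the value that $I(Z_i;Z_{J_t\setminus i}|A_i,V_t)$ takes when $T_i=t$. Both vanish if $i\in S$. The event $T_i<t$ has probability $(t-1)/r$. So for $t\ge2$,
\[
\E\big[I(Z_i;Z_{J_t\setminus i}|A_i,V_t)\,\big|\,T_i=t\big]\le\frac{\log|\cZ|}{\epsilon(t-1)} .
\]
For $t=1$ use the bound $\log|\cZ|$. The terms conditioned on $B_i$ are handled in the same way with the event $T_i>t$. Averaging over $t$, the left side of \eqref{eq:pin} has mean at most
\[
\frac{2n\log|\cZ|}{r}\Big(1+\frac{1+\log r}{\epsilon}\Big).
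\]
Choose $r$ to make this at most $\delta_0n$, and fix a realization that does at least as well as the mean. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:cell}}

Let $\bar\sigma$ be the law of $Z$, and let $\sigma$ be its random conditional law given $O$. Form the bipartite graph whose edges are the pairs with $\bar\sigma(a,b)\ge\tau$. Each connected component that has an edge defines a rectangle. Make all remaining pairs singletons.

With probability at least $1-|\cZ|\tau$, the pair $Z$ lies in a component, and that component is determined by either $A$ or $B$. Fano's inequality gives \eqref{eq:cell1} for small enough $\tau$. Fix such a $\tau$, and hence $\ell$.

Put $s(a)=\sigma(a)/\bar\sigma(a)$ and $s'(b)=\sigma(b)/\bar\sigma(b)$. Since $I(Z;O|A)=\E D(\sigma\|s\bar\sigma)$, Pinsker's inequality gives $\E\|\sigma-s\bar\sigma\|_1\le\sqrt{2\delta}$. The same holds for $s'$. Thus
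\[
\E\textstyle\sum_{a,b}\bar\sigma(a,b)\,|s(a)-s'(b)|\le2\sqrt{2\delta}.
\]
On a component $Q$, the oscillation of $s$ therefore has mean at most $2\sqrt{2\delta}/\tau$. So $\sigma$ restricted to $Q$ is within mean $L^1$ distance $3\sqrt{2\delta}/\tau$ of a multiple of $\bar\sigma$ restricted to $Q$. Normalizing,
\begin{equation}
\label{eq:close}
\E\big[\sigma(Q)\,\|\sigma(\cdot|Q)-\bar\sigma(\cdot|Q)\|_1\big]\le\zeta\triangleq9\sqrt\delta/\tau .
\end{equation}

Because $\E\sigma(Q)=\bar\sigma(Q)\ge\tau$, some realization $\sigma^*(\cdot|Q)$ is within $\zeta/\bar\sigma(Q)\le\zeta/\tau$ of $\bar\sigma(\cdot|Q)$. If $\zeta\le\tau^2/2$, this realization is a $\tau$-reference on $Q$. For every rectangle, include in $\mathcal R$ a finite $\zeta$-dense subset of its $\tau$-references. Choose $\pi_Q\in\mathcal R$ within $\zeta$ of $\sigma^*(\cdot|Q)$. Then \eqref{eq:close} holds with $\pi_Q$ in place of $\bar\sigma(\cdot|Q)$ and $3\zeta$ in place of $\zeta$.

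It remains to pass to divergence. Let $p_0$ be the least positive entry of $P$, and write $\pi_Q=\alpha P\beta$. On an edge of mass at least $\tau/2$, the product $\alpha(a)\beta(b)$ lies in $[\tau/2,1/p_0]$. For any pair in $Q$, this product is an alternating product of such edge values along a path. So every pair of $Q$ in the support of $P$ has
\[
\pi_Q(a,b)\ge\kappa\triangleq p_0(\tau p_0/2)^{|\cA|+|\cB|}.
\]
Any distribution $\nu$ on these pairs then satisfies
\[
D(\nu\|\pi_Q)\le\textstyle\sum(\nu-\pi_Q)^2/\pi_Q\le\|\nu-\pi_Q\|_1/\kappa .
\]
Singletons contribute nothing to \eqref{eq:cell2}, and there are at most $|\cA|$ components. Its left side is therefore at most $3|\cA|\zeta/\kappa$, which is at most $\epsilon/\ell$ for small enough $\delta$. \hfill$\blacksquare$

\end{document}
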